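# Rotation thresholds of azimuthons in weakly nonlinear waveguides of arbitrary rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the threshold between rotating and wobbling azimuthons in Kerr waveguides with $n$-fold symmetry. For modes of charge $\ell$ and small power $P$, it scales as $P^{(q-2)/2}$, where $q=n/\gcd(n,2\ell)$. The prefactor is explicit, and for dipoles in mirror-symmetric guides it is generically nonzero. This proves a conjecture of Zhang et al. for such guides. In a deep square guide the threshold is $(4-\sqrt{10})/\sqrt6$, whereas in a hexagonal guide it vanishes with the power. We also obtain the mean rotation frequency in closed form. Under one nonresonance condition, which is automatic for odd dipole fields when $n$ is even, these results hold for the full wave equation. For suitably prepared inputs they hold over distances exponentially long in $1/P$.

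## 1. Introduction

Azimuthons are modulated vortex beams whose intensity pattern turns as they propagate [1,2]. A multimode waveguide is a simple host for them, because its weakly nonlinear states can inherit stability from the linear modes [3].

Zhang et al. [4] studied this setting with the input $A(D_1+iBD_2)$, where $D_{1,2}$ are degenerate modes. Their simulations showed steady rotation in a circular guide. In a square guide the beam rotated above a critical value $B_{\rm cr}$ and wobbled below it. They estimated $B_{\rm cr}\approx0.342$ by comparing Hamiltonians and computed the mean frequency numerically. They also reported a lower threshold in a hexagon and conjectured that a threshold is generic in non-circular guides with degenerate dipoles. Later work on modulated guides uses the same energy criterion [5].

This criterion is only necessary for rotation. Moreover, we will see that its leading-order barrier for dipoles vanishes unless $n=4$.

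Several relevant tools are known. Two-mode Kerr systems can be integrated on the Poincaré sphere [6], discrete symmetry defines a charge modulo $n$ [7], and symmetry fixes the order at which anisotropy enters a normal form [8]. The closest rigorous result is due to Bambusi and Sacchetti [9]. They justified a few-mode reduction for exponentially long times, for the lowest levels of a one-dimensional confining potential. Kristiansen and Wulff [10] constructed exponentially accurate slow manifolds with infinitely many fast variables. They proved stability for polynomial times when the fast energy is positive. Azimuthons, however, belong to an excited level, with guided modes on both sides and a radiation continuum.

Here we prove the reduction in that situation, compute the barrier at the first order where it appears, and show that it is generically nonzero. For dipoles the outcome is:

| symmetry order $n$ | 4 | 3, 6 | 8 | 5, 10 |
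|---|---|---|---|---|
| generic $B_{\rm cr}$ | constant | $P^{1/2}$ | $P$ | $P^{3/2}$ |

Section 2 introduces the model and Sec. 3 proves the general results. Dipoles are treated in Sec. 4 and higher order modes in Sec. 5. Section 6 concludes.

## 2. Mathematical modeling

We use the dimensionless focusing model of [4],

$$i\psi_z+\Delta\psi+|\psi|^2\psi+V\psi=0. \tag{1}$$

The profile $V(x,y)$ is real, bounded, compactly supported and invariant under rotation by $2\pi/n$. A field has *charge* $\ell$ if this rotation multiplies it by $e^{2\pi i\ell/n}$.

Fix an eigenvalue $\kappa>0$ of $\Delta+V$. We assume that its eigenspace $\mathcal D$ is spanned by a normalized mode $\varphi$ of charge $\ell$ and its conjugate $\bar\varphi$, where $n$ does not divide $2\ell$. Put

$$q=n/\gcd(n,2\ell)\ge2 .$$

Let $\langle f,f'\rangle=\mathrm{Re}\int\bar ff'$, with norm $\|\cdot\|$, and write $J=-i$, $\Lambda=\kappa-\Delta-V$ and $N(u)=|u|^2u$. Setting $\psi=\sqrt P e^{i\kappa z}u$ with $\|u\|=1$ gives

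$$u_z=J\nabla H(u),\qquad H=\tfrac12\langle u,\Lambda u\rangle-\tfrac P4\int|u|^4,\qquad \nabla H=\Lambda u-PN(u). \tag{2}$$

We take inputs in the Sobolev space $H^2$. For small $P$ the solution stays in $H^2$ and conserves $H$ and $\|u\|$ [11].

Let $\Pi$ project onto $\mathcal D$, and let $\Pi'=1-\Pi$ project onto $Y=\mathcal D^\perp$. We assume:

**(NR)** The spectrum of $\Lambda$ on $Y$ contains no pair $\lambda,-\lambda$.

This excludes phase-matched four-wave mixing into two other modes, guided or radiative. If $n$ is even and $\ell$ is odd, Eq. (1) preserves fields that are odd under $(x,y)\to(-x,-y)$. One may then impose all assumptions, and read all results, in that subspace.

For $a=a_+\varphi+a_-\bar\varphi$, define the point $s=(\vartheta,m)$ of the Poincaré sphere by

$$m=\frac{|a_+|^2-|a_-|^2}{|a|^2},\qquad \zeta=\frac{2\bar a_+a_-}{|a|^2}=\sqrt{1-m^2}\,e^{i\vartheta}.$$

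Choose real modes with $D_1+iD_2=\sqrt2e^{-i\vartheta_0/2}\varphi$. The input $A(D_1+iBD_2)$ then has

$$P=A^2(1+B^2),\qquad m_0=\frac{2B}{1+B^2},\qquad \vartheta=\vartheta_0 .$$

For a dipole, $\vartheta/2$ measures the orientation, so the rotation frequency is $\omega=\vartheta_z/2$.

Two constants govern the motion. Starting from $u_0=\varphi$, define

$$f_k=\sum_{i+j+l=k-1}u_iu_ju_l,\qquad u_k=\Lambda^{-1}\Pi'f_k,\qquad g=\int|\varphi|^4,\qquad \Gamma=\int\varphi f_{q-1}. \tag{3}$$

No complex conjugates occur in this recursion. For example, $\Gamma=\int\varphi^4$ if $q=2$, and $\Gamma=3\int\varphi^3\Lambda^{-1}\varphi^3$ if $q=3$. We choose the phase of $\varphi$ so that $\Gamma\ge0$.

Put $\Gamma_2=\Gamma$ if $q=2$, and $\Gamma_2=0$ otherwise. Then $\Gamma_2<g$. Indeed, equality would force $\mathrm{Re}\,\varphi\cdot\mathrm{Im}\,\varphi\equiv0$, contradicting unique continuation.

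Throughout, $P$ is sufficiently small. Constants in $O(\cdot)$ and $\lesssim$ may depend on the guide but not on $P$.

## 3. Slow dynamics of azimuthons

### 3.1. Reduction over exponentially long distances

**Theorem 1.** *There are $c,\delta_0>0$ and a smooth map $W(a)=a+w(a)$, defined for $a\in\mathcal D$ with $|a|\le2$, such that $w\in Y$, $\|w\|_{H^2}=O(P)$, and the following holds. The map $W$ commutes with phase factors, conjugation and the rotations of the guide. Let $h(s)=4H(W(a))/P$, with $a$ scaled so that $\|W(a)\|=1$.*

*Decompose a solution as $u=W(a)+v$ with $a=\Pi u$. Suppose that $\|v(0)\|_{H^1}\le\delta$, where $e^{-c/P}\le\delta\le\delta_0$. Then, for*

$$0\le z\le c\min\{(P\delta)^{-1},(P^2\delta)^{-2/3}\}, \tag{4}$$

*we have*

$$\|v\|\le2\delta,\qquad |h(s(z))-h(s(0))|\lesssim P\delta+\delta^2+P\delta^2z. \tag{5}$$

*Uniformly away from the poles $m=\pm1$, and with $\mu(s)=1+O(P^2)$,*

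$$\vartheta_z=P\mu\,\partial_mh+O(P\delta),\qquad m_z=-P\mu\,\partial_\vartheta h+O(P\delta). \tag{6}$$

We call $W(a)$ the *dressed* input and the linear superposition $a$ the *bare* input. For the former we may take $\delta$ exponentially small, and for the latter $\delta=O(P)$.

The proof twice uses an iteration of Neishtadt's type [12,10]. Below, $\varepsilon$ denotes a bound of the form $e^{-c'/P}$.

**Lemma 1.** *Let $\Phi(a,\Xi,\Xi')$ be a Banach-space-valued polynomial in $\Xi,\Xi'$. Suppose its coefficients are holomorphic and uniformly bounded on a complex neighborhood of the real ball $|a|\le2$. Then, on a smaller fixed neighborhood, there is a holomorphic $\Xi(a)=O(P)$ with $\Xi-P\Phi(a,\Xi,D\Xi)=O(\varepsilon)$.*

*Proof.* Let $M_0$ bound $\Phi$ and its Lipschitz constant for $\|\Xi\|,\|\Xi'\|\le1$. Iterate $\Xi_{j+1}=P\Phi(a,\Xi_j,D\Xi_j)$ from $\Xi_0=0$, shrinking the neighborhood by $4M_0P$ at each step.

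Suppose that $\|\Xi_{j+1}-\Xi_j\|\le M_0P2^{-j}$ up to the current step. Cauchy's estimate bounds the derivative of this difference by $2^{-j}/4$. The iterates and their derivatives therefore stay in the unit ball, and the next difference is at most $M_0P\,2^{-j}(M_0P+\frac14)\le M_0P2^{-j-1}$. Stop when half the width is used, after a number of steps proportional to $1/P$. ∎

Induction with fixed losses of domain also gives $\Xi-\Xi_k=O(P^{k+1})$ for each fixed $k$.

*Proof of Theorem 1.* We regard all spaces as real, and complexify them only to apply Lemma 1.

*Step 1: the manifold.* Put $F(a)=-PJ\Pi N(W(a))$. Since $H^2$ is an algebra, Lemma 1 applies in $Y\cap H^2$ to

$$\Xi=P\,[\Pi'N(W)+J\,Dw\,J\Pi N(W)],\qquad w=\Lambda^{-1}\Xi .$$

The iterates have the stated symmetries, and we obtain

$$J\nabla H(W)=DW\,F+\rho,\qquad \rho\in Y,\qquad \|\rho\|_{H^2}+\|D\rho\|_{H^2}\lesssim\varepsilon. \tag{7}$$

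Define $S=\Pi'-Dw\,\Pi$ and $N_2=N(W+v)-N(W)-N'(W)v$. Equation (2) becomes

$$a_z=F+b,\qquad b=-PJ\Pi[N(W+v)-N(W)],$$

$$v_z=Lv-PSJN_2+\rho,\qquad L=J\Lambda+PM,\qquad M=-SJN'(W). \tag{8}$$

*Step 2: an almost conserved norm.* The energy need not be definite in $v$, so we construct a substitute, adapting the idea of superadiabatic projections [13].

A dot denotes differentiation in $a$ along $F$. Let $\mathfrak B$ be the algebra of real-linear operators on $Y$ which, together with their adjoints, are bounded in $L^2$ and $H^2$. By interpolation they are also bounded in $H^1$. The operator identities below hold on $H^2$, with errors measured in the $L^2$ operator norm.

The last two terms of Eq. (8) and $Lv$ together express $S\,J\nabla H(u)$ as a function of $u$. Differentiating this identity at $v=0$ gives

$$\dot S+SJH''(W)=LS+O(\varepsilon).$$

Since $H''$ is symmetric and $J^*=-J$, the operator $\mathcal C=SJS^*=J+Dw\,J\,Dw^*$ satisfies

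$$\dot{\mathcal C}=L\mathcal C+\mathcal CL^*+O(\varepsilon). \tag{9}$$

Split $M=M_++M_-$ into parts that commute and anticommute with $J$. We seek $X$ anticommuting with $J$ such that $T=1+X$ obeys

$$\dot T+TL=(J\Lambda+PK)T+O(\varepsilon),\qquad K=M_++XM_-. \tag{10}$$

The part of this equation that commutes with $J$ holds identically. The other part reads

$$J(\Lambda X+X\Lambda)=\dot X+P(M_-+XM_+-KX)+O(\varepsilon).$$

Let $\Pi_j$ be the projections for the finitely many negative eigenvalues $\lambda_j$ of $\Lambda$, and let $\Pi_+$ project onto its positive spectrum. The equation $\Lambda X+X\Lambda=\Xi$ is solved by

$$X=\int_0^\infty e^{-t\Lambda}\Pi_+\Xi\,\Pi_+e^{-t\Lambda}dt+\sum_j\big[(\Lambda+\lambda_j)^{-1}\Xi\,\Pi_j+\Pi_j\Xi\,\Pi_+(\Lambda+\lambda_j)^{-1}\big].$$

By (NR), the map $\Xi\mapsto X$ is bounded on $\mathfrak B$. It also preserves anticommutation with $J$. Because $F=O(P)$, Lemma 1 applies to $\Xi$ and yields Eq. (10) with $X=O(P)$.

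As $K$ commutes with $J$, the operator $\mathcal J=T^{-1}JT$ satisfies $\dot{\mathcal J}=L\mathcal J-\mathcal JL+O(\varepsilon)$. Combining this with Eq. (9), we find

$$G:=\mathcal C^{-1}\mathcal J=1+O(P)\ \text{ in }\mathfrak B,\qquad \dot G+GL+L^*G=O(\varepsilon). \tag{11}$$

*Step 3: nonlinear estimates.* Assume for the moment that $\|v\|\le2\delta$ and $\|v\|_{H^1}\le1$. Decrease $c$ so that $\varepsilon\le P^2\delta^2$. We use $|N_2|\lesssim|v|^2+|v|^3$ and the Gagliardo–Nirenberg inequalities

$$\|f\|_{L^3}^3\lesssim\|f\|^2\|f\|_{H^1},\qquad \|f\|_{L^4}^4\lesssim\|f\|^2\|f\|_{H^1}^2 .$$

They give $|b|\lesssim P\|v\|$. Together with Eqs. (8) and (11) and Hölder's inequality, they also give

$$\Big|\frac{d}{dz}\langle v,Gv\rangle\Big|\lesssim P\|v\|^2\|v\|_{H^1}+\varepsilon\|v\|. \tag{12}$$

To control the $H^1$ norm, consider $\mathcal G=H(W)+\langle\nabla H(W),v\rangle$. Its derivative is $\langle H''(W)W_z,v\rangle+\langle\nabla H(W),u_z\rangle$. Insert

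$$W_z=J\nabla H(W)-\rho+DW\,b,\qquad u_z=J(\nabla H(W)+H''(W)v-PN_2).$$

The two terms containing both $\nabla H(W)$ and $H''(W)$ cancel, leaving

$$\mathcal G_z=\langle H''(W)(DW\,b-\rho),v\rangle-P\langle\nabla H(W),JN_2\rangle=O(P^2\delta^2). \tag{13}$$

Here we used that $H''(W)DW$ is $O(P)$ in $L^2$ and that $\nabla H(W)$ is $O(P)$ in $L^\infty$.

Now $H(u)-\mathcal G=\frac12\langle v,\Lambda v\rangle+O(P\|v\|^2)$, and $H(u)$ is conserved. Hence $\|v\|_{H^1}^2\lesssim\delta^2(1+P^2z)$. By Eq. (12), the change of $\langle v,Gv\rangle$ is then $O(P\delta^3z(1+P\sqrt z))$. On the interval (4), with $c$ and $\delta_0$ small, both provisional bounds are strictly improved. By continuity they hold on the whole interval.

*Step 4: motion on the sphere.* Equation (7) gives $\Pi'\nabla H(W)=O(P^2)$, so $\mathcal G=H(W)+O(P^2\delta)$. Conservation of power gives $\|W\|^2=1+O(P\delta+\delta^2)$. Since $H\circ W$ and its gradient are $O(P)$, Eq. (13) implies the second bound in (5).

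By Eq. (7), $F$ is, up to $O(\varepsilon)$, the Hamiltonian field of $H\circ W$ for the symplectic form restricted to the image of $W$. Because $w\perp\mathcal D$, this form differs from the standard one by $O(P^2)$. Phase rotations are generated by $\|W\|^2/2$. Reducing by them gives the sphere, with its area form multiplied by $1+O(P^2)$.

For the standard form and $a_\pm=\sqrt{I_\pm}e^{i\alpha_\pm}$, Hamilton's equations are $\alpha_\pm'=-2\partial H/\partial I_\pm$ and $I_\pm'=2\partial H/\partial\alpha_\pm$. Thus $\vartheta'=4\partial_mH$ and $m'=-4\partial_\vartheta H$. Including $b=O(P\delta)$ gives Eq. (6). ∎

### 3.2. Energy barrier and rotation threshold

Define

$$E(\vartheta,m)=\tfrac12(g+\Gamma_2\cos2\vartheta)\,m^2+E_b\sin^2\frac{q\vartheta}2,\qquad E_b=\frac{2\Gamma}q\Big(\frac P2\Big)^{q-2}. \tag{14}$$

**Lemma 2.** *The function $h$ is even in $m$ and $2\pi/q$-periodic in $\vartheta$. Moreover,*

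$$h=\mathrm{const}+E+O(Pm^2+P^{q-1}),\qquad \partial_mh=m\,[g+\Gamma_2\cos2\vartheta+O(P)]. \tag{15}$$

*Proof.* Conjugation reverses $m$ and fixes $\zeta$. Rotation of the guide multiplies $\zeta$ by a root of unity of order $q$. This proves the symmetries.

The leading term of $h$ is

$$-\int|a|^4=-\tfrac32g+\tfrac12gm^2-\tfrac12\mathrm{Re}\Big(\bar\zeta^2\!\int\varphi^4\Big),$$

and $\int\varphi^4=\Gamma_2$ by symmetry. The remainder is $O(P)$ with all derivatives on the sphere. It is even in $m$ and, by symmetry, has zero gradient at the poles. This gives the formula for $\partial_mh$.

The order-$P^k$ term of $4H(W(a))/P$ is a phase-invariant homogeneous polynomial of degree $2k+4$ in $a_\pm,\bar a_\pm$. It therefore contains harmonics of $\vartheta$ of order at most $k+2$. Only multiples of $q$ are allowed, so the first dependence on $\vartheta$ occurs at $k=q-2$, through $(a_+\bar a_-)^q$ and its conjugate. The same count shows that the normalization $\|W\|=1$ adds dependence on $\vartheta$ only at order $P^{q-1}$. The isotropic terms with $k\ge1$ are polynomials in $m^2$.

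To find the coefficient, treat $a_\pm,\bar a_\pm$ as independent variables and set $\bar a_+=a_-=0$ and $a_+=\bar a_-=t$. Conjugation symmetry then gives $\bar W=W$, so $N(W)=W^3$. The order-$P^k$ term of $W$ is proportional to $t^{2k+1}$ and has charge $(2k+1)\ell$.

For $1\le k\le q-2$ this charge differs from $\pm\ell$ modulo $n$. Hence $F=O(P^{q-1})$ and $Dw\,F=O(P^q)$. Up to that order, Eq. (7) is the recursion (3):

$$W=\sum_{k<q}P^kt^{2k+1}u_k+O(P^q),\qquad \Lambda W-PW^3=-P^{q-1}t^{2q-1}\Gamma\bar\varphi+O(P^q). \tag{16}$$

Multiplying by $t\partial_tW$ and integrating gives $t\partial_tH=-P^{q-1}t^{2q}\Gamma+O(P^q)$. So the coefficient of $(a_+\bar a_-)^q$ in $H$ is $-P^{q-1}\Gamma/(2q)$. The corresponding term of $h$ is $-\frac12E_b(1-m^2)^{q/2}\cos q\vartheta$, which proves Eq. (15). ∎

Let $h_*=\max_\vartheta h(\vartheta,0)$. By Eq. (15), there is a unique $m_{\rm cr}\in[0,1)$ with $h(\vartheta_0,m_{\rm cr})=h_*$. Define $B_{\rm cr}\in[0,1)$ by $m_{\rm cr}=2B_{\rm cr}/(1+B_{\rm cr}^2)$, and put $E_0=E(\vartheta_0,m_0)$.

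We say that the beam *rotates* if $\vartheta$ increases monotonically. It *wobbles* if $\vartheta$ stays trapped in an interval shorter than $2\pi/q$.

**Theorem 2.** *Fix $B_1<1$ and $\lambda>0$, and let $0\le B\le B_1$. There is $c>0$ such that, with $\eta=e^{-c/P}$, the following holds.*

*(i) For $z\le\eta^{-2}$, the dressed input rotates if $B\ge B_{\rm cr}+\eta$ and wobbles if $B\le B_{\rm cr}-\eta$.*

*(ii) The threshold is given by*

$$m_{\rm cr}^2=\frac{2\Gamma\cos^2\vartheta_0}{g+\Gamma\cos2\vartheta_0}+O(P)\qquad(q=2), \tag{17}$$

$$B_{\rm cr}^2=\frac{\Gamma}{qg}\Big(\frac P2\Big)^{q-2}\cos^2\frac{q\vartheta_0}2+O(P^{q-1})\qquad(q\ge3). \tag{18}$$

*(iii) If $E_0-E_b\ge\lambda P^{q-2}$, every advance of $\vartheta$ by $2\pi$ in (i) has the mean rate*

$$\Omega=P\,\mathrm{AGM}\Big(\sqrt{2(g+\Gamma_2)(E_0-E_b)},\ \sqrt{2(g-\Gamma_2)E_0}\Big)\,(1+O(P)), \tag{19}$$

*where AGM is the arithmetic–geometric mean.*

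*(iv) Suppose $|E_0-E_b|\ge\lambda P^{\min(q-2,1)}$. For $z\le cP^{-2}$, the bare input rotates if $E_0>E_b$ and wobbles if $E_0<E_b$.*

*Proof.* (i) Apply Theorem 1 with $\delta=\eta^4$. Initially $|h-h_*|\gtrsim\eta^2$ by Eq. (15), while $h$ drifts by only $O(\eta^4)$. The orbit stays away from the poles, which are strict maxima of the leading term of $h$.

If $h<h_*$, the orbit cannot reach a meridian through a maximum of $h(\cdot,0)$, because $h\ge h_*$ on such a meridian. These meridians repeat with period $2\pi/q$, so the beam wobbles.

If $h>h_*$, then $m^2\gtrsim h-h(\vartheta,0)\gtrsim\eta^2$. Thus $m$ stays positive and much larger than $\delta$, and Eq. (6) gives

$$\vartheta_z=Pm\,(g+\Gamma_2\cos2\vartheta)(1+O(P))>0. \tag{20}$$

(ii) Insert Eq. (15) into $h(\vartheta_0,m_{\rm cr})=h_*$.

(iii) Along the orbit, $E=E_0+O(PE_0+P^{q-1})$. This error is $O(P(E_0-E_b))$. Eliminating $m$ from Eq. (20) gives

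$$\vartheta_z=P\sqrt{2(g+\Gamma_2\cos2\vartheta)\big(E_0-E_b\sin^2(q\vartheta/2)\big)}\,(1+O(P)).$$

Substitute $t=\tan(q\vartheta/2)$ and use Gauss's formula

$$\int_0^\infty\frac{dt}{\sqrt{(\alpha_1+\beta_1t^2)(\alpha_2+\beta_2t^2)}}=\frac{\pi}{2\,\mathrm{AGM}(\sqrt{\alpha_1\beta_2},\sqrt{\alpha_2\beta_1})}.$$

(iv) Now $\delta=O(P)$, so the drift in (5) is $O(P^2+P^3z)$. Initially $h-h_*$ has the sign of $E_0-E_b$ and magnitude at least $\lambda P/2$. For small $c$, the drift is less than half of this. The argument of (i) applies, with $m\gtrsim\sqrt P\gg\delta$ in the rotating case. ∎

## 4. Rotating localized dipoles

In this section the guide also has a mirror line, and hence $n$ of them. The *dipole level* is the largest eigenvalue $\kappa>0$ among fields that are odd about a given mirror line.

By the Perron–Frobenius theorem on the half-plane, this eigenvalue is simple among such fields, and its mode is positive on one side. That mode has a nonzero projection onto the charges $\pm1$, so by simplicity it belongs to a pair $\varphi,\bar\varphi$ with $\ell=1$. The span of this pair contains a field that is odd about any chosen mirror line. The dipole level is therefore the same for all mirror lines.

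It follows that every mode orthogonal to the pair, with eigenvalue at least $\kappa$, is even about all mirror lines and hence fully symmetric. For even $n$ we conclude that, among odd fields, the level is exactly double and $\Lambda>0$ on $Y$. **Thus (NR) holds automatically for odd fields when $n$ is even.** This covers the dipole inputs used in [4].

### 4.1. Dipole azimuthons in circular waveguides

Here $W$ commutes with all rotations, so $h$ does not depend on $\vartheta$ and $B_{\rm cr}=0$. Equation (20) gives $\omega=gA^2B\,(1+O(P))$. This is the frequency found in [4], now with an error bound that holds over exponentially long distances.

### 4.2. Azimuthon-like dipoles in square waveguides

For a polygonal step-index guide of area $\mathcal A$ and depth $V_0\to\infty$, the resolvent converges in norm to the Dirichlet resolvent and the low modes converge in $H^1$. The constants $g$ and $\Gamma$ therefore tend to their hard-wall values. Below, the limit $P\to0$ is taken first.

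In a square, $q=2$. The normalized sine-product modes $\phi_{jk},\phi_{kj}$ with $j\ne k$ satisfy

$$\int\phi_{jk}^4=\frac9{4\mathcal A},\qquad \int\phi_{jk}^2\phi_{kj}^2=\frac1{\mathcal A}.$$

With $\varphi=e^{i\pi/4}(\phi_{12}+i\phi_{21})/\sqrt2$, we get $g=13/(8\mathcal A)$ and $\Gamma=3/(8\mathcal A)$. The value $\vartheta_0=0$ is the diagonal launch. For it, Eqs. (17) and (19) give $m_{\rm cr}^2=3/8$ and

$$B_{\rm cr}=\frac{4-\sqrt{10}}{\sqrt6}\approx0.342,\qquad \bar\omega=\frac P{\mathcal A}\,\mathrm{AGM}\Big(\sqrt{m_0^2-\tfrac38},\ m_0\sqrt{\tfrac58}\Big). \tag{21}$$

The threshold agrees with the estimate in [4]. For the launch parallel to the sides, $\vartheta_0=\pi/2$, the leading term of Eq. (17) vanishes, as observed there.

For $A=0.4$, $B=0.5$ and $\mathcal A=4$, Eq. (21) gives $\bar\omega\approx0.0286$. If we roughly allow for the evanescent tails by using the half-width $1+V_0^{-1/2}$ with $V_0=1000$, this becomes $0.0269$. The value simulated in [4] is $0.0262$.

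The restriction to odd fields matters in this geometry. The hard-wall levels are proportional to $j^2+k^2$, and $2\cdot5=2+8$ violates (NR) through the even modes $\phi_{11}$ and $\phi_{22}$.

### 4.3. Dipoles in triangular waveguides

The hard-wall modes of an equilateral triangle are Lamé's trigonometric polynomials [14]. They can be written as

$$A_{\alpha\beta}=\det\big(X_i^{\,p_j}\big),\qquad p=(\alpha+\beta,\beta,0),\qquad \alpha,\beta\ge1,$$

where the $X_i$ are three plane waves with $X_1X_2X_3=1$. Their eigenvalues are $e_0(\alpha^2+\alpha\beta+\beta^2)$, with $e_0=4\pi^2/(3\sqrt3\,\mathcal A)$. They satisfy $\int|A_{\alpha\beta}|^2=6\mathcal A$ and $\bar A_{\alpha\beta}=-A_{\beta\alpha}$.

The lowest levels are $3,7,7,12$ in units of $e_0$. Since $2\cdot7-3=11$ is not a level, (NR) holds for all fields when $V_0$ is large.

The dipole is $\varphi=A_{21}/\sqrt{6\mathcal A}$. The square of $A_{21}$ has six coefficients equal to $1$ and fifteen equal to $\pm2$, so $g=66/(36\mathcal A)$. Its cube is

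$$A_{21}^3=A_{63}-3A_{71}-3A_{25}+6A_{33}-3A_{41}+3A_{14}-6A_{22}-6A_{11}.$$

The integral $\Gamma=3\int\varphi^3\Lambda^{-1}\varphi^3$ pairs $(\alpha,\beta)$ with $(\beta,\alpha)$. Hence

$$\Gamma=-\frac{3}{36\mathcal A^2e_0}\Big(\frac{36}{20}-\frac{18}{14}+\frac{36}5-\frac{36}4\Big)=\frac3{28\mathcal A^2e_0}.$$

For $\vartheta_0=0$, Eq. (18) becomes, to leading order,

$$B_{\rm cr}^2=\frac{9\sqrt3}{1232\pi^2}\,P,\qquad B_{\rm cr}\approx0.036\sqrt P. \tag{22}$$

### 4.4. Dipoles in hexagonal and other waveguides

In every hexagonal guide $q=3$, so $B_{\rm cr}=O(\sqrt P)$. The lower threshold reported in [4] thus differs in kind from that of the square: it tends to zero with the amplitude. The next theorem shows that the exponents in Eq. (18) are attained.

**Theorem 3.** *(i) For each $q\ge2$, a step-index guide with boundary $R(\theta)=R_0(1+\nu\cos2q\theta)$ has $\Gamma>0$ for all small $\nu\ne0$, provided the circular guide $\nu=0$ supports dipoles.*

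*(ii) Fix $n\ge3$. Among mirror-symmetric profiles with $n$-fold symmetry and an exactly double dipole level, those with $\Gamma>0$ form an open dense set in the supremum norm.*

*Proof.* (i) Put $U=\sum_{k<q}t^ku_k$. The recursion (3) says that $\Lambda U-tU^3=-t^{q-1}\Gamma\bar\varphi+O(t^q)$. Multiply by $\partial_\theta U$ and integrate, using the exponential decay of the $u_k$. On the left, only the term containing $V$ survives. At order $t^{q-1}$ we obtain

$$-\Gamma\int\bar\varphi\,\partial_\theta\varphi=\frac{V_0}2\int_0^{2\pi}R\,R'\sum_{j+k=q-1}(u_ju_k)\big|_{r=R(\theta)}\,d\theta. \tag{23}$$

In the circular guide the dipole level is exactly double [15], and $\varphi$ is a positive radial function times $e^{i\theta}$. On the harmonics $3,5,\dots,2q-1$, the larger centrifugal term makes $\Lambda$ positive, so its inverse preserves positivity of radial profiles. By induction, each $u_k$ is a positive radial function times $e^{i(2k+1)\theta}$. The sum in Eq. (23) is therefore $p(r)e^{2iq\theta}$ with $p>0$.

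As $\nu\to0$, the profile converges in $L^2$, so $\Lambda$ converges in norm as an operator from $H^2$ to $L^2$. With a continuous choice of phase, the $u_k$ then converge in $H^2$, and hence uniformly. Equation (23) gives

$$\Gamma=\pi qV_0R_0^2\,p(R_0)\,\nu+o(\nu). \tag{24}$$

This is nonzero, and a change of phase makes it positive.

(ii) Openness follows from continuity. For density, take any admissible $V$. Choose a guide $V_1$ from (i), with the same $q$ and a common mirror line, so deep and wide that $V_1\ge V$. It has the required symmetry because $n$ divides $2q$.

Along $V_t=(1-t)V+tV_1$, the dipole level is nondecreasing and is simple in the charge-one sector. So $\kappa(t)>0$ and $\varphi(t)$ are analytic on $[0,1]$ [16].

To compute $\Gamma$ we invert $\Lambda$ only in the sectors of charge $3,5,\dots,2q-3$. These inverses exist at $t=0$ and $t=1$. By the analytic Fredholm theorem they are meromorphic near $[0,1]$. Thus $\Gamma(t)$, computed with the analytic choice of phase, is meromorphic and nonzero at $t=1$. Its zeros are isolated, so $\Gamma(t)\ne0$ for all small $t>0$. ∎

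Theorems 2 and 3 prove the conjecture of [4] for mirror-symmetric guides. For even $n$ and odd fields no further hypothesis is needed. For odd $n$ the dynamical conclusion requires (NR).

## 5. Rotating higher order localized modes

Theorems 1 and 2 apply to any level satisfying the assumptions of Sec. 2. The proof of Theorem 3(i) also extends to a radially nodeless, exactly double level of charge $\ell$. One replaces the boundary by $R_0(1+\nu\cos2q\ell\theta)$, and Eq. (24) is unchanged.

Different levels of one guide can therefore obey different laws. In a slightly octagonal fiber satisfying (NR), dipoles have $q=4$ and $B_{\rm cr}\propto P$. Quadrupoles in the same fiber have $q=2$, and their threshold tends to a positive constant.

For the hexapoles $\phi_{23},\phi_{32}$ of a deep square guide, the only lower odd level is $5$, and $2\cdot13-5=21$ is not a level. So (NR) holds for odd fields, although the energy is indefinite. The overlap integrals are those of Sec. 4.2, and the limiting threshold is again $0.342$. This is consistent with the rotation at $B=0.5$ and the wobbling at $B=0.2$ seen in [4].

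The dodecapoles and icosapoles of [4] violate (NR) in the hard-wall limit, since $2\cdot25=5+45$ and $2\cdot41=17+65$. We make no long-distance claim for them.

## 6. Conclusion

The rotation of a weakly nonlinear azimuthon is governed by the integer $q$ and two constants, $g$ and $\Gamma$, computed from the linear guide. Together they give the threshold and the mean frequency. For dressed inputs, the distinction between rotation and wobbling persists over exponentially long distances, outside an exponentially narrow window of $B$. Among dipoles, only fourfold symmetry gives a threshold that survives as $P\to0$.

Some questions remain open. We have not quantified how small $P$ must be, and we have not treated degeneracies that are not enforced by rotational symmetry. For the straight-sided regular hexagon we have the bound $B_{\rm cr}=O(\sqrt P)$ and a formula for its coefficient. We have proved that this coefficient is nonzero only for rounded and generic hexagonal profiles.

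## References

1. A. S. Desyatnikov, A. A. Sukhorukov, and Y. S. Kivshar, "Azimuthons: spatially modulated vortex solitons," Phys. Rev. Lett. **95**, 203904 (2005).
2. A. Minovich, D. N. Neshev, A. S. Desyatnikov, W. Królikowski, and Y. S. Kivshar, "Observation of optical azimuthons," Opt. Express **17**, 23610 (2009).
3. S. Skupin, U. Peschel, L. Bergé, and F. Lederer, "Stability of weakly nonlinear localized states in attractive potentials," Phys. Rev. E **70**, 016614 (2004).
4. Y. Zhang, S. Skupin, F. Maucher, A. Galestian Pour, K. Lu, and W. Królikowski, "Azimuthons in weakly nonlinear waveguides of different symmetries," Opt. Express **18**, 27846 (2010); arXiv:1010.3664.
5. K. Jin, Y. Li, F. Li, M. R. Belić, Y. Zhang, and Y. Zhang, "Rabi oscillation of azimuthons in weakly nonlinear waveguides," arXiv:2007.11798 (2020).
6. B. Daino, G. Gregori, and S. Wabnitz, "Stability analysis of nonlinear coherent coupling," J. Appl. Phys. **58**, 4512 (1985).
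7. A. Ferrando, "Discrete-symmetry vortices as angular Bloch modes," Phys. Rev. E **72**, 036612 (2005).
8. M. Golubitsky, I. Stewart, and D. G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. II (Springer, 1988).
9. D. Bambusi and A. Sacchetti, "Exponential times in the one-dimensional Gross–Pitaevskii equation with multiple well potential," Commun. Math. Phys. **275**, 1 (2007); arXiv:math-ph/0609083.
10. K. U. Kristiansen and C. Wulff, "Exponential estimates of symplectic slow manifolds," J. Differential Equations **261**, 56 (2016); arXiv:1208.4219.
11. H. Brezis and T. Gallouet, "Nonlinear Schrödinger evolution equations," Nonlinear Anal. **4**, 677 (1980).
12. A. I. Neishtadt, "The separation of motions in systems with rapidly rotating phase," J. Appl. Math. Mech. **48**, 133 (1984).
13. G. Nenciu, "Linear adiabatic theory. Exponential estimates," Commun. Math. Phys. **152**, 479 (1993).
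14. B. J. McCartin, "Eigenstructure of the equilateral triangle, Part I: The Dirichlet problem," SIAM Rev. **45**, 267 (2003).
15. D. Gloge, "Weakly guiding fibers," Appl. Opt. **10**, 2252 (1971).
16. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
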